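\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\mathbf e}
\newcommand{\du}{\dot u}

\title{Global Existence and Incompressible Limit for 2D Compressible Navier--Stokes Equations in Bounded Domains with Finite-Energy Velocity and an Explicit Viscosity Threshold}
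\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns barotropic compressible flow with constant viscosities and Navier-slip boundary conditions in a bounded planar domain. For any bounded initial density, with arbitrary vacuum, and any initial velocity of finite kinetic energy, we construct a global solution whose density is bounded at every positive time and which decays exponentially. The only size condition is $(2\mu+\lambda)/\mu\ge K\cR\log^{1/2}(e+\cR)$, where $\cR$ is essentially $\|\rho_0\|_{L^\infty}E_0/\mu^2$. In contrast with earlier large bulk viscosity theorems for bounded densities, no derivative of the initial velocity enters. The domain may have holes if the friction coefficient does not vanish identically. The pressure is $O(1/t)$ near $t=0$, and we show that no integrable function can replace this bound. Regular data give strong and classical solutions under the same condition, and the incompressible limit holds for finite-energy data.
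\end{abstract}

\section{Introduction and main results}

Let $\Om\subset\R^2$ be a bounded connected $C^\infty$ domain. The density $\rho$ and velocity $u$ of a barotropic viscous fluid in $\Om$ obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\dv u+\na P=0,
\end{cases}
\end{equation}
where $P=\rho^\gamma$, $\gamma>1$, $\mu>0$ and $\mu+\lambda\ge0$. Thus $\nu:=2\mu+\lambda\ge\mu$. We prescribe
\begin{equation}\label{bc}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad u\cdot n=0,\quad \curl u=-Au\cdot n^\perp\ \text{ on }\pO .
\end{equation}
Here $n$ is the outer unit normal, $n^\perp=(-n_2,n_1)$, and $A\ge0$ is smooth. Smooth extensions of $n$ and $A$ to $\overline\Om$ are fixed. We assume throughout that
\begin{equation}\label{top}
\Om\text{ is simply connected, or }A\not\equiv0\text{ on }\pO .
\end{equation}

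Global solutions near equilibrium are due to Matsumura--Nishida \cite{MN} and Hoff \cite{Ho}. For large data, Lions \cite{Li} constructed weak solutions, whose density is not known to be bounded. Classical solutions with vacuum and small energy were obtained by Huang--Li--Xin \cite{HLX}, and under slip conditions by Cai--Li \cite{CL} and Cao \cite{Cao}. The admissible energy in these three works depends on derivatives of $u_0$. The recent scaling-invariant criteria of Xu--Zhong \cite{XZ} also involve $\|\na u_0\|_{L^2}$. When $\lambda$ grows with $\rho$, there is a large data theory in the plane; see \cite{VK,HL,FLL,FJLL}, and \cite{FJL} for domains with holes.

For constant viscosities, Danchin--Mucha showed that large $\nu$ gives global solutions, first for nearly constant densities \cite{DM1}, then for bounded densities on the torus when $\nu^{1/2}\|\dv u_0\|_{L^2}$ is bounded \cite{DM2}. Lei--Xiong \cite{LX1} removed the last restriction. The work closest to ours is their paper \cite{LX}. It treats \eqref{ns}--\eqref{bc} in simply connected domains, for $\rho_0\in L^\infty$ and $u_0\in H^1$, when $\nu$ exceeds a non-explicit threshold depending on $\|\na u_0\|_{L^2}$. See also Wang--Wu--Zhong \cite{WWZ} for convex domains and Lei--Song \cite{LS} for heat-conducting fluids. As far as we know, all results of this kind for merely bounded densities need $u_0\in H^1$, with a threshold that depends on its norm. Our aim is to remove this dependence and to make the threshold explicit.

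We write $\int f=\int_\Om f\,dx$, $\bar f=|\Om|^{-1}\int f$, $\|f\|_q=\|f\|_{L^q(\Om)}$, $\dot f=f_t+u\cdot\na f$, $\na^\perp=(-\partial_2,\partial_1)$, and
\[
\theta=\dv u,\qquad\omega=\curl u=\na^\perp\cdot u,\qquad v_\top=v\cdot n^\perp,\qquad\partial_\top=n^\perp\cdot\na .
\]
The mean density $\bar\rho$ is conserved. Set
\[
E_0=\int\Big(\frac12\rho_0|u_0|^2+\frac{\rho_0^\gamma-\bar\rho^{\,\gamma}}{\gamma-1}\Big),\qquad
\varrho=\max\big\{\|\rho_0\|_\infty,\ \mu^{2/(\gamma+1)}\big\},\qquad\cR=\frac{\varrho E_0}{\mu^2}.
\]

\begin{definition}
A pair $(\rho,u)$ with $u\in L^2(0,\infty;H^1)$ and $u\cdot n|_\pO=0$ is a \emph{weak solution} if the mass equation holds weakly with datum $\rho_0$, and
\[
\int_0^\infty\!\!\Big[\int\big(\rho u\cdot\varphi_t+\rho u\otimes u:\na\varphi+(P-\nu\theta)\dv\varphi-\mu\omega\curl\varphi\big)-\mu\int_\pO Au\cdot\varphi\Big]dt=-\int\rho_0u_0\cdot\varphi(0)
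\]
for all $\varphi\in C_c^\infty(\overline\Om\times[0,\infty))$ tangent to $\pO$. It is \emph{strong} if the derivatives in \eqref{ns} are locally integrable functions.
\end{definition}

The main result is the following.

\begin{theorem}\label{t1}
There is $K=K(\Om,A,\gamma)$ with the following property. Let $0\le\rho_0\in L^\infty$, $\rho_0\not\equiv0$, $\sqrt{\rho_0}u_0\in L^2$, and
\begin{equation}\label{thr}
\nu\ge K\mu\,\cR\log^{1/2}(e+\cR).
\end{equation}
Then \eqref{ns}--\eqref{bc} has a global weak solution such that
\begin{equation}\label{dens}
0\le\rho(x,t)\le4\max\big\{32^\gamma\varrho,\ (\nu/t)^{1/\gamma}\big\},
\end{equation}
$\rho\in L^\infty(0,\infty;L^{4\gamma})\cap C([0,\infty);L^2)$, and, for every $T<\infty$,
\begin{equation}\label{reg}
\sqrt t\,u\in L^\infty(0,T;H^1),\qquad t\sqrt\rho\,\du\in L^\infty(0,T;L^2),\qquad t\du\in L^2(0,T;H^1).
\end{equation}
For each $q<\infty$ there are $C$ and $\alpha>0$, with $\alpha$ independent of $\nu$, such that
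\begin{equation}\label{dec}
\|\rho-\bar\rho\|_q+\|u\|_{W^{1,q}}+\|\sqrt\rho\,\du\|_2\le Ce^{-\alpha t/\nu}\quad\text{for a.e. }t\ge1 .
\end{equation}
\end{theorem}

More regular data give more regular solutions under the same condition.

\begin{theorem}\label{t2}
In Theorem \ref{t1}, suppose also that $u_0\in H^1$ and $u_0\cdot n|_\pO=0$. Then the solution can be chosen so that
\begin{equation}\label{dens2}
\rho\le C(\Om,A,\gamma)\,\varrho\,\big(1+\varrho\|u_0\|_{H^1}/\mu\big)^{\sqrt{\mu/\nu}}\quad\text{in }\Om\times(0,\infty),
\end{equation}
$u\in L^\infty(0,\infty;H^1)$, $\sqrt t\,u_t\in L^2(0,T;L^2)$ and $\sqrt t\,\na u\in L^\infty(0,T;L^q)$ for all finite $q,T$. If $\rho_0\in W^{1,q}$ with $2<q<\infty$, it is strong, with $\rho\in L^\infty(0,T;W^{1,q})$ and $u\in L^1(0,T;W^{2,q})$. For data as in Lemma \ref{loc}, the unique classical solution is global.
\end{theorem}

The singularity of \eqref{dens} at $t=0$ is not an artefact of the proof.

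\begin{theorem}\label{t3}
Let $\Om$ be the unit disc, $A=0$ and $\rho_0=1$. Fix $\mu,\nu$ and $E_0>0$ satisfying \eqref{thr}. There are $u_0^j\in C_c^\infty(\Om)$, all of energy $E_0$, whose classical solutions satisfy $\int_0^1\|P(\rho^j)\|_\infty\,dt\to\infty$.
\end{theorem}

Finally, we let $\nu\to\infty$.

\begin{theorem}\label{t4}
Fix $\mu$ and the data in Theorem \ref{t1}. Along a sequence $\nu\to\infty$, the solutions satisfy $\rho^\nu\to\rho$ in $L^2(\Om\times(0,T))$ for all $T$, and $u^\nu\rightharpoonup u$ in $L^2(0,\infty;H^1)$. The limit is a weak solution of
\[
\rho_t+\dv(\rho u)=0,\qquad(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u+\na\pi=0,\qquad\dv u=0,
\]
with \eqref{bc}, the test fields being divergence-free. Moreover $\rho\le\|\rho_0\|_\infty$ and $\sqrt t\,u\in L^\infty(0,T;H^1)$.
\end{theorem}

\begin{remark}
Compared with \cite[Theorem 1.1]{LX}, the velocity need only have finite energy, the threshold is nearly linear in $E_0$ and free of $\na u_0$, and $\Om$ may have holes. Since $\nu\ge\mu$, condition \eqref{thr} holds for \emph{every} admissible $\lambda$ when $\cR$ is small. Thus we also obtain a small energy theorem with no bound on $\na u_0$.
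\end{remark}

\begin{remark}
By Theorem \ref{t3}, the time-uniform density bound of \cite{LX}, which involves only $E_0$ and $\|\rho_0\|_\infty$, is false under any threshold independent of $\na u_0$. It has to be replaced by bounds such as \eqref{dens} or \eqref{dens2}. Some condition like \eqref{top} is needed for \eqref{dec}: in an annulus with $A=0$ there are steady flows $u=cx^\perp/|x|^2$ of arbitrarily small energy.
\end{remark}

\begin{remark}
We do not know whether the factor $\log^{1/2}(e+\cR)$ can be removed. The problem with no restriction on $\nu$ remains open. We do not claim uniqueness of the weak solutions, and, unlike in \cite{LX}, our constant $C$ in \eqref{dec} may depend on $\nu$.
\end{remark}

We next describe the proof. With $G=\nu\theta-(P-\bar P)$, one has $\nu\frac d{dt}\log\rho=\bar P-P-G$ along particle paths. Instead of representing $G$ by a commutator as in \cite{DM2,FLL,LX}, we bound $\int\|G\|_\infty dt$ directly by a small multiple of $\nu$ on each long time window $[e^{-N}t,t]$. These bounds cannot be summed down to $t=0$. However, the mass that is strongly compressed at time $s$ is $O(s)$, so the set where $\rho$ is large has very little mass.

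Vacuum creates a further obstacle. Because of the Stokes paradox, an isolated droplet of mass $m$ can keep its velocity for a time of order $m\log(1/m)$, so small mass alone does not make it harmless. We therefore also propagate a bound for $\int\rho^3$ relative to the \emph{local} mass. The key step is Lemma \ref{tv}, which controls the time integral of the acceleration of a cluster of particles over arbitrarily many windows.

Several tools are borrowed. The form of Lemma \ref{first} comes from \cite{VK,HL}, the material derivative estimate from \cite{Ho}, and the boundary identity for $\du\cdot n$ from \cite{CL}. The logarithmic splitting in Lemma \ref{Ginf} is in the spirit of \cite{BG,De}, and the maximal function is used as in \cite{He}. Dyadic decompositions for $L^2$ velocities appear in the incompressible work \cite{Da}.

Section 2 collects auxiliary facts. The density is estimated in Section 3, and higher norms and decay in Section 4. The theorems are proved in Section 5.

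\section{Preliminaries}

We use the standard local theory for positive densities; see \cite{CCK,CL} and \cite[Lemmas 2.1 and 4.6]{LX}. It rests on \eqref{dc} below and does not depend on the topology of $\Om$.

\begin{lemma}\label{loc}
Let $2<q<\infty$, $\rho_0\in W^{2,q}$, $\inf\rho_0>0$, and let $u_0\in H^2$ satisfy the boundary conditions. There is a unique maximal classical solution, with $0<\rho\in C([0,T_*);W^{2,q})$ and $u\in C([0,T_*);H^2)$. Locally in $(0,T_*)$, $u\in L^\infty W^{3,q}$, $u_t\in L^\infty H^2$ and $u_{tt}\in L^2H^1$. If $T_*<\infty$, then $\|\rho\|_{W^{1,q}}+\|1/\rho\|_\infty+\|u\|_{H^2}$ is unbounded as $t\to T_*$.
\end{lemma}

Densities are extended to $\R^2$ by zero. Other functions are extended by Stein's operator, which is bounded on all Lebesgue and Sobolev spaces.

\begin{lemma}
Let $v\cdot n=0$ on $\pO$, $2\le q<\infty$ and $j\in\{0,1\}$. Then
\begin{gather}
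\|v\|_{W^{j+1,q}}\le C\big(\|\dv v\|_{W^{j,q}}+\|\curl v\|_{W^{j,q}}+\|v\|_2\big),\label{dc}\\
\|v\|_{H^1}^2\le C\Big(\|\dv v\|_2^2+\|\curl v\|_2^2+\int_\pO A|v|^2\Big),\label{coer}\\
\|\na v\|_\infty\le C\big(1+\|v\|_{H^1}+\|\dv v\|_\infty+\|\curl v\|_\infty\big)\log(e+\|v\|_{W^{2,q}})\quad(q>2),\label{bkm}\\
\Big|\int f\det\na v\Big|\le C\|f\|_{H^1}\|v\|_{H^1}^2.\label{jac}
\end{gather}
Also, if $f=f_1+f_2$, then
\begin{equation}\label{gn}
\|f\|_4^2\le C\|f\|_2\|f_1\|_{H^1}+C\|f_2\|_4^2 .
\end{equation}
\end{lemma}

\begin{proof}
Estimates \eqref{dc} and \eqref{bkm} are classical (see \cite{Ka}); holes only add a finite-dimensional space of smooth harmonic fields. A tangent harmonic field is zero if $\Om$ is simply connected, or if it vanishes on a boundary arc. So \eqref{coer} follows from \eqref{dc} and \eqref{top} by compactness. Inequality \eqref{jac} is a consequence of Wente's inequality, proved in \cite[Lemma 2.7]{LS}. Mollifying at scale $r$ gives $\|f\|_4\le C(r^{-1/2}\|f\|_2+r^{1/2}\|f_1\|_{H^1}+\|f_2\|_4)$ for all $r>0$, whence \eqref{gn}.
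\end{proof}

\begin{lemma}\label{mean}
Let $v\in H^1(\R^2)$, $x\in\Om$, $B_r=B_r(x)$, and let $v_r$ be the mean of $v$ over $B_r$. Norms are taken over $\R^2$, and $f\ge0$.

{\rm(a)} If $f$ is supported in $B_R$, $R\ge r$, $\int f=m$ and $\int f^2\le CR^2$, then
\[
\int f|v-v_r|\le Cm\log^{1/2}\big(e+R/r+R^2/m\big)\|\na v\|_2 .
\]

{\rm(b)} If $f$ is supported in $B_r$ and $\int(f+f^3)\le Cm$, then
\[
\int\frac{f|v|}{|x-z|}\,dz\le C\sqrt m\,|v_r|+C(mr)^{1/3}\|\na v\|_2 .
\]

{\rm(c)} $|v_r|\le C\log^{1/2}(e+b/r)\|v\|_{H^1}$ with $b=1$. If $v|_\pO=0$, one may take $b=\dist(x,\pO)$.
\end{lemma}

\begin{proof}
Recall that $|v_r-v_R|\le C\log^{1/2}(eR/r)\|\na v\|_2$ and $\|v-v_R\|_{L^q(B_R)}\le C\sqrt q\,R^{2/q}\|\na v\|_2$. For (a), combine these with $\|f\|_{q'}\le m^{1-2/q}\|f\|_2^{2/q}$ and choose $q=2\log(e+R^2/m)$. For (b), use $\int f/|x-z|\le C\|f\|_1^{1/4}\|f\|_3^{3/4}$ for the constant $v_r$. For $v-v_r$, use H\"older's inequality with exponents $3,12/7,12$. For (c), take $R=2b+r$. Then $|v_R|\le C\|v\|_{H^1}$, in the second case by Poincar\'e's inequality for functions vanishing on an arc of $\pO$.
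\end{proof}

\section{A Priori Estimates (I): Upper Bound of the Density}

In Sections 3 and 4, $(\rho,u)$ is a solution from Lemma \ref{loc} on $[0,T]$. We let $\varrho$ be any number with $\varrho\ge\|\rho_0\|_\infty$ and $\varrho^{\gamma+1}\ge\mu^2$, and we assume \eqref{thr} with $K/2$ in place of $K$. In this section $C$ and $c$ depend only on $\Om,A,\gamma$.

Put $\rho_*=32^\gamma\varrho$ and use the variables $(\rho/\rho_*,\rho_*u/\mu,\mu t/\rho_*)$. Then $\mu$ becomes $1$, $\nu$ becomes $\nu/\mu\ge1$, and the initial energy becomes $E_1=32^\gamma\cR$. Also $P=a\rho^\gamma$ with $a=\rho_*^{\gamma+1}/\mu^2\ge1$, and $\rho_0\le32^{-\gamma}$.

Let $\delta>0$ be a small constant, to be fixed in terms of $\Om,A,\gamma$. Set $N=\max\{\delta^{-5},E_1,\sqrt\nu\}$ and $E=\max\{E_1,N^{-2}\}$. If $K$ is large in terms of $\delta$, then checking the three possible values of $N$ gives
\begin{equation}\label{par}
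N\ge\delta^{-5},\qquad N^{-2}\le E\le N,\qquad1\le\nu\le N^2,\qquad EN\log N\le\delta^4\nu^2 .
\end{equation}
In particular $E\le\nu$. Define
\[
\tau=\nu/a\le\nu,\qquad\sigma(t)=\min\{t,\tau\},\qquad t_*=\min\{T,\tau\},\qquad Q=\big(\rho^\gamma-\overline{\rho^\gamma}\big)/\tau .
\]
Then
\begin{equation}\label{mom}
\theta=G/\nu+Q,\qquad\bar G=0,\qquad\rho\du=\na G+\na^\perp\omega .
\end{equation}
We work with the quantities
\begin{gather*}
Y=\frac1\nu\|G\|_2^2+\|\omega\|_2^2+\int_\pO A|u|^2+\frac E\tau,\qquad k=\Big(Y+\frac1\sigma\Big)^{1/2},\\
D=\|\sqrt\rho\,\du\|_2,\qquad\D=D+k\sqrt Y,\qquad\cH=\|\du\|_{H^1}+k\D .
\end{gather*}
Let $X(t,y)$ be the flow of $u$, and set
\[
J_t(y)=\rho(X(t,y),t),\qquad m(y,r)=\int_{B_r(y)}\rho_0 .
\]
The \emph{mass} of a set of labels $y$ is its measure with respect to $\rho_0\,dy$.

The goal of this section is the following bootstrap statement.

\begin{proposition}\label{boot}
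There are $C_1\ge1$ and $\delta>0$, depending only on $\Om,A,\gamma$, such that the following holds with $\Lambda=e^{C_1N}$, $\Gamma=\Lambda^{16}$ and $\eta=1/\Gamma$. Suppose that on $(0,T]$
\begin{gather}
\int_{\{\rho>32\}}\rho^{4\gamma}\le\eta\sigma,\qquad\rho\le32(\tau/\sigma)^{1/\gamma},\qquad\sigma\D\le\eta^{-1/2},\label{H1}\\
\int_{B_r(y)}\rho_0J_t^2\le2^{21}m(y,2r)\qquad(y\in\Om,\ t\le t_*,\ r\ge\sqrt t).\label{H2}
\end{gather}
Then \eqref{H2} holds with $2^{20}$ in place of $2^{21}$, and
\begin{equation}\label{H3}
\int_{\{\rho>16\}}\rho^{4\gamma}\le\frac{\eta\sigma}2,\qquad\rho\le4(\tau/\sigma)^{1/\gamma},\qquad\sigma\D\le\Lambda .
\end{equation}
\end{proposition}

The proof is given at the end of the section, and its hypotheses are in force until then. Lemmas \ref{ell}--\ref{win} use only \eqref{H1} and $\eta\le e^{-N}$, so their constants do not depend on $C_1$. Write $S=\{\rho>32\}$, which is empty for $t\ge\tau$, and $\varepsilon=\sqrt{\eta\sigma}$. Then
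\begin{equation}\label{eps}
\varepsilon\le1,\qquad\varepsilon\D\le k,\qquad\eta\le E/\nu,\qquad\|\rho\|_{4\gamma}\le C .
\end{equation}

We start from the energy identity.

\begin{lemma}\label{ell}
For every interval $I\subset[0,T]$, and for $q=2,4$,
\begin{equation}\label{en}
\int_IY\,dt\le CE\Big(1+\frac{|I|}\tau\Big),\qquad\|u\|_{H^1}^2+\nu\|\theta\|_2^2\le CY,\qquad\|Q\|_q^q\le\frac{CE}{\nu\tau^{q-1}} .
\end{equation}
One can write $G=G_1+G_2$ so that
\begin{gather}
\|G_1\|_{H^1}+\|u\|_{H^1}\le C\D,\qquad\|G_2\|_{W^{1,4/3}}\le C\varepsilon^{1/2}D,\label{split}\\
\|u\|_{W^{1,4}}^2+\nu^{-1/2}\|G\|_4^2+\tau^{-2}\|\rho^\gamma1_S\|_4^2\le Ck\D,\qquad\|u\|_{W^{1,4}}\le C\D+C\|Q\|_4 .\label{L4}
\end{gather}
\end{lemma}

\begin{proof}
Let $H(\rho)=(\rho^\gamma-\bar\rho^{\,\gamma}-\gamma\bar\rho^{\,\gamma-1}(\rho-\bar\rho))/(\gamma-1)$ and $E(t)=\int(\frac12\rho|u|^2+aH(\rho))$. Then $E(0)\le E$ and
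\begin{equation}\label{energy}
E'(t)+\nu\|\theta\|_2^2+\|\omega\|_2^2+\int_\pO A|u|^2=0 .
\end{equation}
Off $S$ we have $|\rho^\gamma-\bar\rho^{\,\gamma}|^q\le CH(\rho)$. Hence $\|Q\|_q^q\le C\tau^{-q}(E/a+\eta\tau)$, which is the last bound in \eqref{en}. The other two follow from \eqref{mom}, \eqref{energy} and \eqref{coer}. Since $\tau\le\nu$, $E/\tau\le Y$ and $1/\tau\le k^2$, we also have
\[
\|Q\|_2\le Ck\sqrt Y,\qquad\|Q\|_4^2+\tau^{-2}\|\rho^\gamma1_S\|_4^2\le Ck^2\sqrt Y\le Ck\D .
\]

Solve $\Delta\phi=Q$, $\partial_n\phi=0$, and test \eqref{mom} with $v=u-\na\phi$. This gives
\[
\nu^{-1}\|G\|_2^2+\|\omega\|_2^2+\int_\pO Au\cdot v=-\int\rho\du\cdot v .
\]
As $\dv v=G/\nu$ and $\curl v=\omega$, \eqref{coer} yields $\|u\|_{H^1}\le C(\|\rho\du\|_{4/3}+\|Q\|_2)\le C\D$.

The function $\tilde\omega=\omega+Au_\top$ vanishes on $\pO$, and
\begin{equation}\label{hodge}
\na G+\na^\perp\tilde\omega=f_1+f_2,\qquad f_1=\rho\du1_{S^c}+\na^\perp(Au_\top),\qquad f_2=\rho\du1_S .
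\end{equation}
Here $\|f_1\|_2\le C\D$ and $\|f_2\|_{4/3}\le\varepsilon^{1/2}D$. So $G$ and $\tilde\omega$ solve weak Neumann and Dirichlet problems, which we split according to $f_1$ and $f_2$. Elliptic estimates give \eqref{split}, and the same splitting for $\omega$. By \eqref{gn} and \eqref{eps},
\[
\|\omega\|_4^2+\nu^{-1/2}\|G\|_4^2\le C\sqrt Y\D+C\varepsilon D^2\le Ck\D .
\]
By Sobolev embedding, $\|G\|_4+\|\omega\|_4\le C\D$. Now \eqref{L4} follows from \eqref{dc}.
\end{proof}

Put $h=(u\cdot\na n)\cdot u$. The following identities are direct computations:
\begin{equation}\label{id}
\begin{gathered}
\dv\du=\dot G/\nu+\dot Q+\theta^2-2\det\na u,\qquad\curl\du=\dot\omega+\omega\theta,\\
\dot Q=-\tau^{-1}\big(\gamma\rho^\gamma\theta-(\gamma-1)\overline{\rho^\gamma\theta}\big),\\
u=u_\top n^\perp,\qquad\du\cdot n=-h,\qquad(\partial_t+u\cdot\na)u_\top=\du\cdot n^\perp\qquad\text{on }\pO .
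\end{gathered}
\end{equation}

\begin{lemma}\label{first}
$Y'+\D^2\le Ck^2Y$.
\end{lemma}

\begin{proof}
Testing \eqref{mom} with $\du$ and using \eqref{id}, we get
\begin{align*}
\frac12Y'+D^2={}&\int\Big(\frac{G^2\theta}{2\nu}-G\theta^2-\frac{\omega^2\theta}2\Big)+\frac\gamma\tau\int\rho^\gamma\theta G\\
&+\Big(2\int G\det\na u-\int_\pO Gh\Big)+\frac13\int_\pO u_\top^3\,\partial_\top A .
\end{align*}
We claim that each of the four terms is at most $Ck\sqrt Y\D$. For the first, use \eqref{L4} and $\|\theta\|_2\le C\sqrt{Y/\nu}$. The same estimates handle the second, since it is at most
\[
C\tau^{-1}\big(\|G\|_2+\|\rho^\gamma1_S\|_4\|G\|_4\big)\|\theta\|_2 .
\]
In the third, $G_1$ contributes at most $C\D Y$ by \eqref{jac} and the trace theorem. The space $W^{1,4/3}$ embeds in $L^4(\Om)$ and has traces in $L^2(\pO)$, so $G_2$ contributes at most
\[
C\varepsilon^{1/2}D\big(\sqrt Y(k\D)^{1/2}+Y\big)\le Ck\sqrt Y\D
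\]
by \eqref{eps}. The last term is at most $C\|u\|_{H^1}^3\le CY\D$. Young's inequality finishes the proof.
\end{proof}

The field $w=\du+hn$ is tangent to $\pO$, and
\begin{equation}\label{w}
\|\sqrt\rho\,h\|_2\le CY,\qquad\|h\|_{H^1}\le Ck\D .
\end{equation}
In particular $\D$ is comparable to $\|\sqrt\rho\,w\|_2+k\sqrt Y$.

\begin{lemma}\label{second}
$\frac d{dt}\|\sqrt\rho\,w\|_2^2+c\cH^2\le C\nu k^2\D^2$.
\end{lemma}

\begin{proof}
Applying $\partial_t+\dv(u\,\cdot)$ to the last equation of \eqref{mom} gives
\[
\rho\ddot u^j=\partial_j(\dot G+G\theta)+\partial_j^\perp(\dot\omega+\omega\theta)-\partial_i\big(G\partial_ju^i+\omega\partial_j^\perp u^i\big).
\]
We test with $w$. On $\pO$ we have
\begin{gather*}
w^j\partial_ju^in_i=-(w\cdot\na n)\cdot u,\qquad w^j\partial_j^\perp u^in_i=w_\top(\theta-\partial_\top u_\top),\\
\omega=-Au_\top,\qquad\dot\omega=-Aw_\top-u_\top^2\partial_\top A .
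\end{gather*}
Therefore
\begin{align*}
\frac12\frac d{dt}\|\sqrt\rho\,w\|_2^2+\int_\pO A|w|^2={}&-\int(\dot G+G\theta)\dv w-\int\curl\du\,\curl w\\
&+\int\big(G\partial_ju^i+\omega\partial_j^\perp u^i\big)\partial_iw^j+\int\rho\,w\cdot(\partial_t+u\cdot\na)(hn)\\
&+\int_\pO\big(G(w\cdot\na n)\cdot u-w_\top u_\top\partial_\top(Au_\top)\big).
\end{align*}
By \eqref{id} and \eqref{L4}, $\|\dot Q\|_2\le Ck\D$. With \eqref{w}, this gives
\[
\|\dot G+G\theta-\nu\dv w\|_2\le C\nu k\D,\qquad\|\curl\du-\curl w\|_2\le Ck\D .
\]
So the first line on the right is at most $-\frac\nu2\|\dv w\|_2^2-\frac12\|\curl w\|_2^2+C\nu k^2\D^2$.

The remaining terms are at most $C\nu^{1/4}k\D\|w\|_{H^1}$. For the interior terms, use \eqref{L4}, $\|\rho\|_4\le C$ and $|(\partial_t+u\cdot\na)(hn)|\le C(|u||\du|+|u|^3)$. For the boundary terms, use $\|G\|_{L^2(\pO)}\le C\D$ and
\[
\Big|\int_\pO f\,\partial_\top g\Big|=\Big|\int\na f\cdot\na^\perp g\Big|\le\|\na f\|_2\|\na g\|_2,\qquad f=w_\top u_\top,\quad g=Au_\top .
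\]
We conclude by \eqref{coer}, \eqref{w} and Young's inequality.
\end{proof}

Call $I=[s,t]\subset(0,T]$ a \emph{window} if $t\le e^Ns$ and $t-s\le\tau$, and put $I^*=[s-\sigma(s)/2,t]$. By \eqref{en}, $\int_{I^*}Y\le CE$ and $\int_Ik^2\le CN$.

\begin{lemma}\label{win}
Let $\sigma=\sigma(t)$ and $\cE(t)=\int_{t-\sigma/2}^tY\le CE$. Then
\begin{gather}
\sup_{[t-\sigma/4,t]}Y+\int_{t-\sigma/4}^t\D^2\le e^{C(1+E)}\frac{\cE(t)}\sigma,\label{p1}\\
\D^2(t)+\int_{t-\sigma/8}^t\cH^2\le e^{CN}\frac{\cE(t)}{\sigma^2}.\label{p2}
\end{gather}
On every window $I$,
\begin{equation}\label{p3}
\int_I\D\le C\Big(N\int_{I^*}Y\Big)^{1/2},\qquad\int_I\frac\cH k\le CN^{5/2}.
\end{equation}
\end{lemma}

\begin{proof}
At some time in $[t-\sigma/2,t-\sigma/4]$ we have $Y\le4\cE(t)/\sigma$. Lemma \ref{first} and Gr\"onwall's inequality give \eqref{p1}. Thus $k^2\le e^{CN}/\sigma$ on $[t-\sigma/4,t]$, and $\D^2\le e^{CN}\cE(t)/\sigma^2$ at some time in $[t-\sigma/4,t-\sigma/8]$. Integrating Lemma \ref{second} from that time gives \eqref{p2}.

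Let $I=[s,t]$, and let $Y_I$ be the mean of $Y$ over $I^*$. Since $|I^*|\le2e^N\sigma(s)$, \eqref{p1} gives $Y(s)\le e^{CN}Y_I$. Divide Lemma \ref{first} by $Y+Y_I$ and integrate:
\begin{equation}\label{ratio}
\int_I\frac{\D^2}{Y+Y_I}\le\log\frac{Y(s)+Y_I}{Y_I}+C\int_Ik^2\le CN .
\end{equation}
The Cauchy--Schwarz inequality yields the first bound in \eqref{p3}.

Since $|I^*|\ge\sigma(t)/2$, we have $Y+Y_I\le CNk^2$ on $I$. So \eqref{ratio} gives $\int_I\D^2/k^2\le CN^2$. Put $Z=\|\sqrt\rho\,w\|_2^2+k^4$. By Lemmas \ref{first} and \ref{second}, $Z'+c\cH^2\le C\nu k^2Z$. Moreover $Z(s)\le e^{CN}\sigma(s)^{-2}\le e^{CN}Z(t)$. Hence $\int_I\cH^2/Z\le CN^3$, while $\int_IZ/k^2\le CN^2$. The second bound in \eqref{p3} follows.
\end{proof}

We now fix $C_1$ so large that $\Lambda=e^{C_1N}$ satisfies
\begin{gather}
\sigma k^2+\sigma\D+\sigma^{3/4}\|u\|_{W^{1,4}}\le\Lambda,\qquad\int_0^{t_*}t^2\cH^2\,dt\le\Lambda^2,\label{crude}\\
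\tfrac12|y-z|-\Lambda\sqrt t\le|X(t,y)-X(t,z)|\le2|y-z|+\Lambda\sqrt t\qquad(t\le t_*,\ y,z\in\overline\Om).\label{flow}
\end{gather}
This is possible. The first bound follows from \eqref{p1}, \eqref{p2} and \eqref{L4}. The second follows by summing \eqref{p2} over the times $(7/8)^jt_*$. For \eqref{flow}, Morrey's inequality gives $\big|\frac d{dt}|X(t,y)-X(t,z)|^{1/2}\big|\le C\|u\|_{W^{1,4}}\le e^{CN}t^{-3/4}$.

For $t\le t_*$ write $\ell=\sqrt t$, $x=X(t,y)$ and $m_\ell=m(y,8\Lambda\ell)$. By \eqref{flow}, the particles in $B_\ell(x)$ come from $B_{4\Lambda\ell}(y)$. Hence \eqref{H2} and \eqref{H1} give
\begin{equation}\label{rh}
\int_{B_\ell(x)}(\rho+\rho^3)\le Cm_\ell,\qquad\int_{B_R(x)}\rho^2\le CR^2\quad(R\ge\ell).
\end{equation}

\begin{lemma}\label{Ginf}
For $x\in\Om$ and $r>0$,
\begin{equation}\label{rep}
|G(x)|\le C\int_{B_r(x)}\frac{\rho|\du|}{|x-z|}\,dz+\frac Cr\sqrt{\nu Y}+C\|u\|_{W^{1,4}} .
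\end{equation}
Moreover
\begin{equation}\label{G1}
\|G\|_\infty\le C\sqrt{\log N}\,\D+CN^{-4}\cH/k+C\|Q\|_4,
\end{equation}
and on every window $I$,
\begin{equation}\label{G2}
\int_I\|G\|_\infty\,dt\le C\delta\nu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_x$ be the Neumann function, so that $\int\na\Phi_x\cdot\na\varphi=\varphi(x)-\bar\varphi$. It satisfies the standard bound $|\na\Phi_x(z)|\le C/|x-z|$. Let $\chi$ be a cutoff supported in $B_r(x)$ and equal to $1$ on $B_{r/2}(x)$. Test \eqref{hodge} with $\chi\na\Phi_x$, take $\varphi=\chi G$, and use $\int\na\Phi_x\cdot\na^\perp(\chi\tilde\omega)=0$. The terms containing $\na\chi$, and the term $\overline{\chi G}$, are at most $Cr^{-1}(\|G\|_2+\|\tilde\omega\|_2)$; they vanish if $r>2\operatorname{diam}\Om$. This proves \eqref{rep}.

Take $r=N/k$ and $r'=N^{-4}/k$. The last two terms of \eqref{rep} are at most $C\D+C\|Q\|_4$. We split the integral, writing $v=\du$.

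\emph{The part outside $S$.} The annulus $B_r\setminus B_{r'}$ contributes at most $C\sqrt{\log N}\,D$ by the Cauchy--Schwarz inequality. On $B_{r'}$ apply Lemma \ref{mean}(b) with $f=\rho1_{B_{r'}\setminus S}$ and $m=\int f\le Cr'^2$. By Poincar\'e's inequality $\sqrt m\,|v_{r'}|\le D+Cr'\cH$. So this ball contributes at most $CD+Cr'\cH$.

\emph{The part in $S$.} Here $t<\tau$. The set $S\setminus B_\ell$ contributes at most $\ell^{-1}(\int_S\rho)^{1/2}D\le D$. On $S\cap B_\ell$, by \eqref{H1} and \eqref{rh}, Lemma \ref{mean}(b) applies with $m'=\min\{\eta\ell^2,m_\ell\}$. It gives the bound $C\sqrt{m'}\,|v_\ell|+C\eta^{1/3}\ell\cH$. The particles from $B_{8\Lambda\ell}(y)$ have mass $m_\ell\ge m'$ and lie in $B_{17\Lambda\ell}(x)$. Applying Lemma \ref{mean}(a) to them, we find
\[
\sqrt{m'}\,|v_\ell|\le D+C\sqrt{m'}\log^{1/2}\big(e+\Lambda^2\ell^2/m'\big)\cH\le D+C\eta^{1/4}\Lambda^{1/2}\ell\cH .
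\]
Since $k\ell\le\Lambda$, the part in $S$ is at most $CD+C\Lambda^{-2}\cH/k$. This proves \eqref{G1}.

Finally, \eqref{p3} and \eqref{en} give $\int_I\|G\|_\infty\le C(\sqrt{EN\log N}+N^{-1}+E^{1/4})$. By \eqref{par}, this is at most $C\delta\nu$.
\end{proof}

To recover \eqref{H2} we need an estimate that can be summed over windows. Let $I_j=[e^{-(j+1)N}t_*,e^{-jN}t_*]$ for $j\ge0$, and
\[
W(z)^2=\sum_{j\ge0}\Big(\int_{I_j}|\du(X(t,z),t)|\,dt\Big)^2 .
\]
The intervals $I_j^*$ overlap at most twice. By Minkowski's inequality and \eqref{p3},
\begin{equation}\label{W}
\int\rho_0W^2\le\sum_j\Big(\int_{I_j}D\Big)^2\le CEN .
\end{equation}

Fix four smooth fields $\e_0=n$, $\e_1=n^\perp$ and $\e_2,\e_3\in C_c^\infty(\Om)$ such that $|v|\le C\sum_i|v\cdot\e_i|$ on $\Om$ for all $v\in\R^2$. For $y\in\Om$, let $V_i(t)$ be the mean of the extension of $\du\cdot\e_i$ over $B_{\sqrt t}(X(t,y))$. Let $R_\m$ be the least radius with $m(y,R_\m)=\m$, or $\infty$ if there is none. Put
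\[
\xi_\m=\log(e+R_\m^2/\m),\qquad\Sigma_\m=B_{R_{2\m}}(y)\setminus B_{R_{\m/2}}(y).
\]
One may think of $\m\xi_\m$ as the time needed for the mass $\m$ nearest to $y$ to acquire a common velocity.

\begin{lemma}\label{tv}
Let $\m>0$, $g\ge\Gamma$ and $L=[g\m\xi_\m,\,2g\m\xi_{2\m}]\cap(0,t_*]$. For $0\le i\le3$,
\[
\sqrt\m\int_L|V_i|\,dt\le C\Big(\frac{\log g}N\int_{\Sigma_\m}\rho_0W^2\Big)^{1/2}+C\Lambda g^{-1/4}.
\]
\end{lemma}

\begin{proof}
We may assume $L\ne\emptyset$, so $\m<1$. Write $\e=\e_i$, $V=V_i$, $f=\du\cdot\e$, $s=t/\m\ge g$, and $\xi(z)=\log(e+|z-y|^2/\m)$. We use three observations.

First, let $F\subset\{\xi\le\zeta\}$ have mass $\Delta\m$, where $\zeta\ge1$ and $\Delta\le1$. By \eqref{flow} and $\Lambda^2\le s$, the set $X(t,F)$ lies in a ball about $X(t,y)$ with squared radius $C\m e^\zeta s^2$. Lemma \ref{mean}(a) and \eqref{rh} give
\begin{equation}\label{o1}
\int_{X(t,F)}\rho|f-V|\le C\m\cH\big(\Delta\sqrt\zeta+\Delta\sqrt{\log s}+e^{-\zeta/2}\big).
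\end{equation}

Second, call $\Psi(s)$ \emph{negligible} if $\int_g^\infty\Psi^2s^{-2}ds\le Cg^{-1/2}$. By \eqref{crude}, we then have $\sqrt\m\int_L\cH\Psi\,dt\le C\Lambda g^{-1/4}$. The functions $\sqrt{\log s}$ and $\sqrt\zeta\,1_{\{s\ge g\zeta\}}$ are negligible.

Third, let $L'\subset(0,t_*]$ be an interval whose endpoints have ratio at most $2g^2$. It meets at most $C\log g/N$ of the $I_j$. Hence
\begin{equation}\label{o3}
\int_{L'}\int_{X(t,F)}\rho|f|\,dt\le C\Big(\frac{\log g}N\Big)^{1/2}\int_F\rho_0W .
\end{equation}
Note also that $\m^{-1/2}\int_{\Sigma_\m}\rho_0W\le C(\int_{\Sigma_\m}\rho_0W^2)^{1/2}$.

Put $b=\dist(y,\pO)$ if $\e=n$, and $b=1$ otherwise. Let
\[
\zeta_*=\log\big(e+\min\{b,R_{2\m}\}^2/\m\big).
\]
We divide $L$ into three parts.

\emph{Part 1: $s>2g\zeta_*$.} Since $s\le2g\xi_{2\m}$, the minimum equals $b$. If $\e\ne n$, Lemma \ref{mean}(c) gives $|V|\le C\sqrt{\zeta_*}\,\cH$. If $\e=n$, then $f+h$ vanishes on $\pO$, and $\dist(X(t,y),\pO)\le2b+\Lambda\sqrt t$. The mean of $h$ over a ball of radius $\sqrt t$ is at most $CY/\sqrt t$. So Lemma \ref{mean}(c), \eqref{w} and \eqref{crude} give
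\[
|V|\le C\big(\sqrt{\zeta_*}+\sqrt{\log s}\big)\cH+C\Lambda t^{-3/2}.
\]
In both cases the contribution is at most $C\Lambda g^{-1/4}$.

\emph{Part 2: $\zeta_*/g\le s\le2g\zeta_*$.} Take $F=B_{R_\m}(y)\setminus B_{R_{\m/2}}(y)$. By \eqref{o1},
\[
\frac\m2|V|\le\int_{X(t,F)}\rho|f|+C\m\cH\big(\sqrt{\xi_\m}+\sqrt{\log s}\big).
\]
Since $s\ge g\xi_\m$, the last factor is negligible. The first term is handled by \eqref{o3}.

\emph{Part 3: $s<\zeta_*/g$.} From now on $i$ indexes shells. Let $\zeta_i=2^i\xi_\m$, and let $i_*$ be the first index with $\zeta_{i_*}>\zeta_*$. Put $F_0=\{\xi<\zeta_0\}$ and $F_i=\{\zeta_{i-1}\le\xi<\zeta_i\}$ for $1\le i<i_*$. These $F_i$ with $i\ge1$ are disjoint subsets of $\Sigma_\m$. Let $\Delta_i\m$ be the mass of $F_i$, set $\Delta_{i_*}=1$, and put $s_i=\Delta_i\zeta_i$. Then $\Delta_0=1$, $\Delta_i\le1$ and $\sum_i\Delta_i\le3$.

Since $s_{i_*}>gs$, there is a first index $j=j(s)$ with $s_j>gs$. It satisfies $\zeta_j>gs\ge g^2\zeta_0$. Let $\phi$ be the radial function about $X(t,y)$ that equals $1$ up to radius $r_1=\sqrt\m\,e^{\zeta_j/16}$, vanishes beyond $r_2=\sqrt\m\,e^{\zeta_j/8}$, and is linear in the logarithm of the radius in between.

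Both $2R_\m$ and $\Lambda\sqrt t\le\sqrt\m\,s$ are at most $r_1/2$. By \eqref{flow}, $\phi=1$ on $X(t,F_0)$. Also, every particle in the support of $\phi$ comes from $B_{3r_2}(y)\subset\{\xi<\zeta_{j-1}\}$. Since $\zeta_{j-1}\le\zeta_*$, we have $3r_2<b$ and $r_2\le Ce^{-\zeta_j/8}$. Therefore $\phi\e$ is tangent to $\pO$, and $\|\phi\e\|_{H^1}\le C\zeta_j^{-1/2}$. Testing \eqref{mom} with $\phi\e$ gives
\begin{equation}\label{force}
\Big|\int\rho\phi f\Big|\le C\sqrt{\nu Y}\,\zeta_j^{-1/2}.
\end{equation}

Call $i<j$ \emph{relaxed} if $gs_i\le s$, and \emph{active} otherwise. The index $0$ is relaxed, and an active index satisfies $s_i/g\le s<gs_i$. On the relaxed shells write $f=V+(f-V)$. In $\int\rho\phi f$ the coefficient of $V$ is then at least $\m$. By \eqref{force} and \eqref{o1},
\[
\m|V|\le C\sqrt{\nu Y}\,\zeta_j^{-1/2}+C\m\cH\big(\Psi+\sqrt{\log s}\big)+\sum_{i\text{ active}}\int_{X(t,F_i)}\rho|f|,\qquad\Psi(s)=\sum_{gs_i\le s}\Delta_i\sqrt{\zeta_i}.
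\]
We multiply by $\m^{-1/2}$ and integrate in $t$. Since $j(s)=i$ forces $s<s_i/g$, the first term gives at most
\[
C\sqrt{\nu E}\Big(\int\zeta_{j(s)}^{-1}ds\Big)^{1/2}\le C\sqrt{\nu E}\Big(\sum_i\frac{s_i}{g\zeta_i}\Big)^{1/2}\le C\Lambda g^{-1/2}.
\]
The function $\Psi$ is negligible. Indeed, omitting indices with $\Delta_i=0$,
\[
\int\frac{\Psi^2}{s^2}\,ds\le2\sum_{i'\le i}\frac{\Delta_i\Delta_{i'}\sqrt{\zeta_i\zeta_{i'}}}{gs_i}=\frac2g\sum_{i'\le i}\Delta_{i'}2^{(i'-i)/2}\le\frac Cg .
\]
Finally, apply \eqref{o3} to each $F_i$ on its interval of activity, and sum over these disjoint shells.
\end{proof}

\begin{lemma}\label{mid}
Let $y_0\in\Om$, $0<r\le N$, $M=m(y_0,2r)$, and $\Gamma^3M\le t_1<t_2\le\min\{t_*,\Gamma^{-3}r^2\}$. For every integer $l\ge0$,
\[
\int_{t_1}^{t_2}|G(X(t,y),t)|\,dt\le C\delta\nu(1+l)
\]
for all $y\in B_r(y_0)\cap\Om$ outside a set of mass at most $2^{-8l}M$.
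\end{lemma}

\begin{proof}
Let $x=X(t,y)$ with $t\in[t_1,t_2]$. By \eqref{flow}, the particles in $B_{r/4}(x)$ come from $B_r(y)$, so their mass is at most $M$. Likewise $m_\ell\le M$. Use \eqref{rep} with radius $r/4$. Apply the Cauchy--Schwarz inequality outside $B_\ell(x)$, and Lemma \ref{mean}(b) with \eqref{rh} inside. This gives
\[
|G(x)|\le C\Big(\frac{\sqrt{\nu Y}}r+\|u\|_{W^{1,4}}+\frac{\sqrt M}\ell D+(M\ell)^{1/3}\cH\Big)+C\sqrt{m_\ell}\sum_i|V_i| .
\]
By \eqref{en} and \eqref{crude}, the time integral of the bracket is at most
\[
C\Lambda\big(\sqrt{t_2}/r+t_2^{1/4}+(M/t_1)^{1/2}+(M/t_1)^{1/3}\big)\le C\delta .
\]

For $p\in\mathbb Z$, with positive and negative parts $p_\pm$, put
\[
\m_p=2^{-p}M,\qquad g_p=2^{p_+/2}\Gamma,\qquad T_p=g_p\m_p\xi_{\m_p}.
\]
Suppose $\m_p\le m_\ell$. Then $p\ge0$, $R_{\m_p}\le8\Lambda\ell$, and $s=t/\m_p\ge g_p^2$. Hence
\[
T_p\le\m_p\sqrt s\,\log(e+64\Lambda^2s)\le t .
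\]
So there is a least $p=p(t)$ with $T_p\le t$, and it satisfies
\[
m_\ell\le\min\{M,2\m_p\},\qquad g_p\m_p\xi_{\m_p}\le t<T_{p-1}\le2g_p\m_p\xi_{2\m_p}.
\]
Apply Lemma \ref{tv} on each set $\{p(t)=p\}$. With $w_p^2=\int_{\Sigma_{\m_p}}\rho_0W^2$, we obtain
\begin{equation}\label{levels}
\int_{t_1}^{t_2}\sqrt{m_\ell}\,|V_i|\,dt\le C\sum_{p\in\mathbb Z}2^{-p_-/2}\big((1+p_+)^{1/2}w_p+\Lambda^{-3}2^{-p_+/8}\big).
\end{equation}
The terms containing $\Lambda^{-3}$ sum to at most $C\delta$. The shells $\Sigma_{\m_p}$ overlap at most twice, so $\sum w_p^2\le CEN$ by \eqref{W}. Thus the $w_p$ with $p\le8l$ contribute at most $C(1+l)\sqrt{EN}$.

Let $\mathcal M$ be the centred maximal operator of the measure $\rho_0\,dy$. It is of weak type $(1,1)$ with an absolute constant \cite[Theorem 2.19]{Ma}. So $\mathcal M(W^2)(y)\le C2^{8l}EN/M$ outside a set of mass at most $2^{-8l}M$. For such $y$,
\[
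w_p^2\le2\m_p\mathcal M(W^2)(y)\le C2^{8l-p}EN .
\]
Hence the $w_p$ with $p>8l$ also contribute at most $C(1+l)\sqrt{EN}$ to \eqref{levels}. As $\sqrt{EN}\le\delta\nu$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
The bound $\sigma\D\le\Lambda$ is part of \eqref{crude}. Since $\bar\rho\le32^{-\gamma}$, \eqref{H1} gives $\overline{\rho^\gamma}\le1/2$. Along particle paths,
\begin{equation}\label{ode}
\frac d{dt}\log J_t=\frac{\overline{\rho^\gamma}-J_t^\gamma}\tau-\frac G\nu .
\end{equation}

\emph{Step 1: the pointwise bound.} By \eqref{ode},
\[
(J^{-\gamma})'\ge\frac\gamma\tau-\gamma\Big(\frac1{2\tau}+\frac{\|G\|_\infty}\nu\Big)J^{-\gamma}.
\]
Integrate over the window $[t-\sigma/2,t]$ and use \eqref{G2}. This gives $J_t^{-\gamma}\ge\frac{\gamma\sigma}{2\tau}e^{-\gamma(1/4+C\delta)}$, so $\rho\le4(\tau/\sigma)^{1/\gamma}$ for small $\delta$.

\emph{Step 2: the mass at high density.} By Step 1 we may assume $t\le t_*$. Cover $[s,t]$ by at most $1+N^{-1}\log(t/s)$ windows. Then \eqref{ode} and \eqref{G2} give
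\begin{equation}\label{grow}
J_t\le2(t/s)^{\kappa/N}J_s\qquad(0<s\le t\le t_*),\qquad\kappa=C\delta .
\end{equation}
The mass equation implies $\frac d{dt}\int(\sqrt\rho-1)_+^2=-\int(\sqrt\rho-1)_+\theta$. By \eqref{energy}, $\|(\sqrt{\rho(s)}-1)_+\|_2^2\le sE/(4\nu)\le s/4$. Since $\rho\le4(\sqrt\rho-1)^2$ where $\rho>4$, we obtain
\begin{equation}\label{base}
\operatorname{mass}\{J_s>4\}\le s .
\end{equation}
Taking $s=2^{-lN/\kappa}t$ shows that $\operatorname{mass}\{J_t>8\cdot2^l\}\le2^{-lN/\kappa}t$. Therefore
\[
\int_{\{\rho>16\}}\rho^{4\gamma}\le t\sum_{l\ge1}(16\cdot2^l)^{4\gamma-1}2^{-lN/\kappa}\le\frac{\eta t}2
\]
if $\delta$ is small in terms of $C_1$ and $\gamma$. This completes the proof of \eqref{H3}.

\emph{Step 3: the relative bound.} Let $y_0\in\Om$, $t\le t_*$, $r\ge\sqrt t$ and $M=m(y_0,2r)$. Since $N\ge\sqrt\tau$ and $N\ge\operatorname{diam}\Om$, we may assume $r\le N$. Put
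\[
t_1=\min\{t,\Gamma^3M\},\qquad t_2=\max\big\{t_1,\min\{t,\Gamma^{-3}r^2\}\big\}.
\]
Take $\delta$ so small that $\Gamma^{3\kappa/N}\le2$ and $8\kappa\le1$. For $l\ge0$ we have three estimates on $B_r(y_0)\cap\Om$.
\begin{itemize}
\item By \eqref{grow} and \eqref{base} with $s=\min\{t_1,2^{-8l}M\}$, $J_{t_1}\le16\cdot2^l$ outside a set of mass at most $2^{-8l}M$.
\item By \eqref{ode} and Lemma \ref{mid}, $J_{t_2}\le2\cdot2^lJ_{t_1}$ outside another such set, if $\delta$ is small.
\item By \eqref{grow} and $t\le\Gamma^3t_2$, $J_t\le4J_{t_2}$ everywhere.
\end{itemize}
Thus $J_t\le2^74^l$ outside a set of mass at most $2^{1-8l}M$, and
\[
\int_{B_r(y_0)}\rho_0J_t^2\le2^{14}M\Big(1+\sum_{l\ge0}16^{l+1}2^{1-8l}\Big)\le2^{20}M .\qedhere
\]
\end{proof}

\section{A Priori Estimates (II): Higher Order Estimates}

We keep the rescaled variables and assume the hypotheses of Proposition \ref{boot}. No constant below depends on $\inf\rho_0$.

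\begin{lemma}\label{h1}
We have $\rho\le C(\Om,A,\gamma)(1+\|u_0\|_{H^1})^{1/N}$. Moreover
\begin{equation}\label{h1b}
\sup_{(0,T]}\big(Y+\sigma D^2\big)\le C',\qquad\int_0^T\big(D^2+\sigma\|\du\|_{H^1}^2\big)dt\le C'(1+T),
\end{equation}
where $C'$ also depends on $\nu,a,E$ and $\|u_0\|_{H^1}$.
\end{lemma}

\begin{proof}
In Lemmas \ref{ell}--\ref{second}, the bound $k^2\ge1/\sigma$, as opposed to $k^2\ge1/\tau$, was needed only for terms coming from $S$. So as long as $\rho\le32$ they also hold with $k^2=Y+1/\tau$. During this time, and for $t\le t_*$, Lemma \ref{first} gives $Y\le e^{CN}Y(0)$. Hence $\cE(t)\le e^{CN}Y(0)t$.

Return to the original $k$. By \eqref{p2}, $\int_{7t/8}^t(\D+\cH/k)\le e^{CN}\sqrt{Y(0)t}$. Summing over a geometric sequence of times and using \eqref{G1}, we get
\[
\int_0^t\|G\|_\infty\le e^{C_2N}\sqrt{Y(0)t}+C\delta\nu .
\]
By \eqref{ode} and continuity, $\rho\le1$ up to the time $t_0=\tau e^{-2(C_2+1)N}/(1+\tau Y(0))$. Since $\tau Y(0)\le CN^4(1+\|u_0\|_{H^1}^2)$, \eqref{grow} gives the density bound on $[t_0,t_*]$. For $t\ge\tau$ it follows from \eqref{H3}.

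On $(0,t_0]$, use $k^2=Y+1/\tau$, integrate Lemma \ref{first}, and then integrate Lemma \ref{second} multiplied by $t$. For $t\ge t_0$, use \eqref{p1} and \eqref{p2}. This proves \eqref{h1b}.
\end{proof}

The next estimate is the usual logarithmic argument; compare \cite[Section 4]{LX}.

\begin{lemma}\label{w1q}
For $2<q<\infty$,
\[
\sup_{[0,T]}\|\na\rho\|_q+\int_0^T\|u\|_{W^{2,q}}\,dt\le C,
\]
where $C$ depends on $q$, $\|\rho_0\|_{W^{1,q}}$, an upper bound for $T$, and the constants of Lemma \ref{h1}.
\end{lemma}

\begin{proof}
Let $\beta=1+\|\rho\du\|_q$ and $\vartheta=1/(q-1)$. Interpolation between $L^2$ and $L^{2q}$ gives $\beta\le1+CD^\vartheta\|\du\|_{H^1}^{1-\vartheta}$. So $\int_0^T\beta\le C$ by \eqref{h1b} and H\"older's inequality. By \eqref{hodge}, \eqref{dc} and interpolation,
\begin{gather*}
\|G\|_{W^{1,q}}+\|\omega\|_{W^{1,q}}\le C\beta,\qquad\|u\|_{W^{2,q}}\le C(\beta+\|\na\rho\|_q),\\
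\|\theta\|_\infty+\|\omega\|_\infty\le C\beta^{q/(2q-2)}.
\end{gather*}
The last exponent is less than $1$, so \eqref{bkm} gives $\|\na u\|_\infty\le C\beta\log(e+\|\na\rho\|_q)$. The mass equation gives $\frac d{dt}\|\na\rho\|_q\le C\|\na u\|_\infty\|\na\rho\|_q+C\|u\|_{W^{2,q}}$. Apply Gr\"onwall's inequality to $\log(e+\|\na\rho\|_q)$.
\end{proof}

\begin{lemma}\label{decay}
For $2\le q<\infty$ and $t\ge2\tau$,
\[
\|\rho-\bar\rho\|_q+\|u\|_{W^{1,q}}+D\le Ce^{-\alpha t/\nu}.
\]
Here $\alpha>0$ depends only on $\Om,A,\gamma,q,a,\bar\rho$, and $C$ depends in addition on $\nu$ and $E$.
\end{lemma}

\begin{proof}
For $t\ge\tau$ we have $\rho\le4$, so $H(\rho)$ is comparable to $(\rho-\bar\rho)^2$. Let $\varphi=\na\phi$, where $\Delta\phi=\rho-\bar\rho$ and $\partial_n\phi=0$. Then $\|\varphi_t\|_2\le\|\rho u\|_2$. Testing the momentum equation with $\varphi$ and using \eqref{energy}, we obtain
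\[
\frac d{dt}\int\rho u\cdot\varphi\ge c\|\rho-\bar\rho\|_2^2-C\nu|E'(t)| .
\]
Also $|\int\rho u\cdot\varphi|\le CE(t)$ and $E(t)\le C(|E'(t)|+\|\rho-\bar\rho\|_2^2)$. These constants are independent of $\nu$. For small $c'>0$, the function $E(t)-c'\nu^{-1}\int\rho u\cdot\varphi$ is comparable to $E(t)$ and decays at a rate proportional to $1/\nu$.

For $t\ge2\tau$, the set $S$ is empty on $[t-\tau/2,t]$. There, Lemmas \ref{ell}--\ref{second} and \eqref{p1}--\eqref{p2} hold with $E(t-\tau/2)$ in place of $E$, because the lower bound on $E$ was used only to absorb terms from $S$. Hence $\D^2(t)\le CE(t-\tau/2)$. Finally, $\|u\|_{W^{1,q}}\le C(\D+\|Q\|_q)$ by \eqref{hodge} and \eqref{dc}, and the $L^q$ norms of $Q$ and $\rho-\bar\rho$ decay by interpolation.
\end{proof}

\section{Proofs of Theorems \ref{t1}--\ref{t4}}

We first treat regular data without vacuum.

\begin{proposition}\label{glob}
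For data as in Lemma \ref{loc} that satisfy \eqref{thr} with $K/2$ in place of $K$, we have $T_*=\infty$. All estimates of Sections 3 and 4 hold for every $T$.
\end{proposition}

\begin{proof}
Conditions \eqref{H1}--\eqref{H2} hold for small $T$, since $\rho\le1$ for a short time and $\sigma\D\to0$ as $t\to0$. If they hold on $(0,T)$ with $T<T_*$, they hold on $(0,T]$, and Proposition \ref{boot} improves them. Since $\D$ is continuous and $J_t/J_T\to1$ uniformly as $t\to T$, they then hold slightly beyond $T$. So they hold on $(0,T_*)$.

Suppose $T_*<\infty$. Lemmas \ref{h1} and \ref{w1q} bound $\|\rho\|_{W^{1,q}}$ and $\int_0^{T_*}\|\theta\|_\infty$, hence also $\|1/\rho\|_\infty$. Near $T_*$ they bound $\|u\|_{H^2}\le C(1+D+\|\na\rho\|_2)$. This contradicts Lemma \ref{loc}.
\end{proof}

We now return to the original variables, in which the pointwise bound in \eqref{H3} is exactly \eqref{dens}.

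\begin{proof}[Proof of Theorem \ref{t1}]
Choose smooth $0<\rho_0^j\le\varrho$ and $u_0^j\in C_c^\infty(\Om)$ such that $\rho_0^j\to\rho_0$ a.e. and $(\rho_0^j)^{1/2}u_0^j\to\sqrt{\rho_0}u_0$ in $L^2$. The energies converge, so Proposition \ref{glob} applies for large $j$ with the same $\varrho$. By \eqref{eps}, \eqref{H3}, \eqref{crude} and Lemmas \ref{win} and \ref{decay}, the solutions satisfy \eqref{dens}--\eqref{dec} and the $L^{4\gamma}$ bound uniformly in $j$.

On compact time intervals in $(0,\infty)$, $u^j$ is bounded in $L^\infty W^{1,4}$, $u_t^j$ in $L^2L^2$, and $G^j$ in $L^\infty H^1$. Along a subsequence, $u^j\to u$ locally uniformly on $\overline\Om\times(0,\infty)$ and weakly in $L^2(0,\infty;H^1)$. Also $\rho^j\to\rho$ in $C_w([0,T];L^{4\gamma})$. The limit solves the mass equation. By \cite{DL} it is renormalized and lies in $C([0,\infty);L^2)$.

Strong convergence of the density follows by Lions' argument \cite{Li}. Denote weak limits by $\langle\cdot\rangle$. The $H^1$ bound on $G^j$ gives $\langle\rho G\rangle=\rho\langle G\rangle$. Therefore
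\[
\nu\int\big(\langle\rho\theta\rangle-\rho\theta\big)=\int\big(\langle\rho P\rangle-\rho\langle P\rangle\big)\ge0,
\]
because $P$ is increasing. Both $\rho^j$ and $\rho$ satisfy $\frac d{dt}\int\rho\log\rho=-\int\rho\theta$. Hence $\limsup_j\int\rho^j\log\rho^j\le\int\rho\log\rho$ at every time, and $\rho^j\to\rho$ strongly by strict convexity.

We can now pass to the limit in the weak formulation. Times in $(0,t_0)$ contribute $O(\sqrt{t_0})$ uniformly in $j$, by the energy estimate. All the bounds persist by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The last assertion is Proposition \ref{glob}. For the others, take $u_0^j\in H^2$ satisfying the boundary conditions, with $u_0^j\to u_0$ in $H^1$. This is possible because the domain of the operator associated with the quadratic form in \eqref{coer} is dense in the form domain. If $\rho_0\in W^{1,q}$, take $\rho_0^j$ bounded in $W^{1,q}$.

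Lemma \ref{h1} and $N\ge\sqrt{\nu/\mu}$ give \eqref{dens2}. The bounds on $u$ follow from \eqref{h1b}, from $\|u\|_{W^{1,q}}\le C(1+D)$, and from $u_t=\du-u\cdot\na u$. Lemma \ref{w1q} gives the strong regularity. We pass to the limit as above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $u_0=U_0(r)x/r$, where $r=|x|$, $U_0\in C_c^\infty(0,1)$ and $\pi\int_0^1U_0^2r\,dr=E_0$. The classical solution is global. By uniqueness it is radial, $u=U(r,t)x/r$, and $\rho\dot U=\partial_rG$. Put $\psi(t)=\int_0^1\rho U(1-r^2)\,dr$. Since $\bar G=0$,
\[
-G(0,t)=\int_0^1\rho\dot U(1-r^2)\,dr=\psi'(t)+\int_0^1\rho U^2(r^{-1}+r)\,dr\ge\psi'(t).
\]
The origin is a particle path, so $\nu\,\partial_t\log\rho(0,t)\ge\psi'(t)-P(0,t)$.

By the energy identity there is $t_1\in(1/2,1)$ with $\nu\|\theta(t_1)\|_2^2\le2E_0$. We have $|U|\le C\|\theta\|_2$, and $\rho(t_1)$ is bounded by \eqref{dens}. Integrating over $(0,t_1)$ gives
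\[
\int_0^1P(0,t)\,dt\ge-\int_0^1U_0(1-r^2)\,dr-C,
\]
with $C$ independent of $U_0$. Since $(1-r^2)/r\notin L^2(r\,dr)$, the right side is unbounded above on the admissible $U_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
As $\nu\to\infty$, the parameter $E$ stays bounded and $\tau\to\infty$. By \eqref{eps}, \eqref{energy} and \eqref{p1}, the following quantities are bounded uniformly in large $\nu$, for $0<t_0<T$:
\begin{itemize}
\item $\rho^\nu$ in $L^\infty L^{4\gamma}$, $\sqrt{\rho^\nu}u^\nu$ in $L^\infty L^2$, $u^\nu$ in $L^2H^1$, and $\sqrt\nu\,\theta^\nu$ in $L^2L^2$;
\item $\sqrt t\,u^\nu$ in $L^\infty(0,T;H^1)$, and $\sqrt{\rho^\nu}\,\du^\nu$ in $L^2(t_0,T;L^2)$.
\end{itemize}
Along a sequence, $\rho^\nu\to\rho$ in $C_w([0,T];L^{4\gamma})$ and $u^\nu\rightharpoonup u$ in $L^2H^1$. Then $\dv u=0$, and $\rho$ solves the transport equation. By \cite{DL}, $\rho\le\|\rho_0\|_\infty$ and $\|\rho(t)\|_2=\|\rho_0\|_2$. Since
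\[
\|\rho^\nu(t)\|_2^2-\|\rho_0\|_2^2=-\int_0^t\!\!\int(\rho^\nu)^2\theta^\nu\to0,
\]
the densities converge strongly.

Finally, $(\rho^\nu u^\nu)_t=\rho^\nu\du^\nu-\dv(\rho^\nu u^\nu\otimes u^\nu)$ is bounded in $L^2(t_0,T;H^{-1})$. So $\rho^\nu u^\nu\to\rho u$ in $C_w([t_0,T];L^2)$, and the convective term converges weakly. We pass to the limit with divergence-free test fields, treating $(0,t_0)$ as in the proof of Theorem \ref{t1}.
\end{proof}

\end{document}
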